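\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\paragraph}[1]{\vspace{0.1in}\noindent{\bf\boldmath #1}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\slot}{slot}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Tinier Pointers and the Price of Reallocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tiny pointer, together with the key that owns it, identifies a slot in an $n$-slot array filled to load factor $1-\delta$. Bender, Conway, Farach-Colton, Kuszmaul and Tagliavini determined the optimal pointer size up to a constant factor. We determine its leading term exactly and its second term up to a constant factor. For variable-size pointers, the optimal expected size is
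\[
\log\delta^{-1}+\Theta(\log\log\delta^{-1})
\]
bits, and the coefficient of the second term lies between $\frac12-o(1)$ and $1+o(1)$. For fixed-size pointers, the optimum is the larger of such a quantity and $\log\log\log n$, up to $O(1)$ bits.

The upper bound reduces the number of candidate slots per key from at least $\delta^{-2}$ to $O(\delta^{-1}\log\delta^{-1})$. A variant with a larger polylogarithmic factor runs in constant amortized expected time. The lower bound shows that the natural target of $O(\delta^{-1})$ candidates, which uniform probing meets in expectation when keys never return, is unattainable once keys can be freed and allocated again. It uses an oblivious adversary and allows unlimited time and metadata. For deterministic tables, we find the optimal pointer size up to an additive constant.
\end{abstract}

\section{Introduction}

If all but a $\delta$ fraction of an array is occupied, how many slots must a key be prepared to live in? A random slot is free with probability $\delta$, so one expects the answer to be about $\delta^{-1}$. Recording which of these slots the key received would then take $\log\delta^{-1}$ bits.

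Such a record is a \defn{tiny pointer}, a notion due to Bender, Conway, Farach-Colton, Kuszmaul and Tagliavini~\cite{tiny}. Their \defn{dereference table} hands out slots to keys and later takes them back. A key never moves while it holds a slot, and the slot must be computable from the key and its pointer alone. The estimate above is suspect because a key may leave and come back. By that time, the set of free slots depends on the key's own candidates.

\paragraph{What was known.}
The main theorems of~\cite{tiny} give the optimal size as $\Theta(\log\log\log n+\log\delta^{-1})$ bits for fixed-size pointers, and $\Theta(\log\delta^{-1})$ expected bits for variable-size pointers. A constant factor in the size is a polynomial in the number of candidates. The constructions of~\cite{tiny} let a key use any slot of a bucket that is large enough to absorb its own random fluctuations. This takes at least $\delta^{-2}$ slots, and so at least $2\log\delta^{-1}$ bits. The lower-bound proof gives $\Omega(\delta^{-1})$ candidates.

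Tiny pointers have since been built into hash tables~\cite{tpht}, and the insertion-only version of the problem has been settled, with far smaller bounds~\cite{fckk}. For arbitrary sequences of allocations and frees, we know of no improvement to either side of the gap between $\delta^{-1}$ and $\delta^{-2}$.

\paragraph{This paper.}
We show that the right exponent is $1$, and that $O(\delta^{-1})$ candidates are nevertheless too few.

\subsection{Results: The First Two Terms of the Pointer Size}

\paragraph{Upper bounds.}
Theorem~\ref{thm:upper} gives fixed-size pointers and variable-size pointers of
\[
\log\bigl(\delta^{-1}\log\delta^{-1}+\log\log n\bigr)+O(1)
\qquad\text{and}\qquad
\log\delta^{-1}+\log\log\delta^{-1}+O(1)
\]
bits, respectively, the latter in expectation. As in~\cite{tiny}, the tables use $O(n)$ bits of metadata and support arbitrarily long operation sequences. They run in constant time when $\delta\ge(\log n)^{-1/3}$. For smaller $\delta$ they rely on exhaustive search. Theorem~\ref{thm:fast} achieves constant amortized expected time for all $\delta\ge n^{-1/25}$, at the cost of a larger coefficient on $\log\log\delta^{-1}$.

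\paragraph{Lower bounds.}
Theorem~\ref{thm:lower} shows that every dereference table has an allocation whose pointer has expected size at least
\[
\log\delta^{-1}+\tfrac12\log\log\delta^{-1}-O(\log\log\log\delta^{-1}).
\]
If no key is ever allocated twice, then $\log\delta^{-1}$ expected bits suffice (Section~\ref{sec:balls}). The second term is therefore the price of reallocation. We do not determine its exact coefficient for randomized tables. For deterministic tables we leave no such gap: Theorem~\ref{thm:det} gives the optimal size up to $O(1)$ bits.

\paragraph{Relationship to earlier techniques.}
The allocation rule in Section~\ref{sec:upper} is the critical-set argument of Feldman, Friedman and Pippenger~\cite{ffp} for nonblocking networks (see also~\cite{dkn}). We use it with the two-scale expansion hypothesis that Haxell~\cite{haxell} introduced for tree embeddings, which lets it work at high load. We add a way to keep its state small, and we run it inside the primary/secondary layout of~\cite{tiny}.

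Section~\ref{sec:fast} periodically reserves slots for the keys that are at risk, an idea used by Bauwens and Zimand~\cite{bz}. Their fast matching algorithm loses logarithmic factors in both space and time. We find the keys at risk by a prefix search of the kind used for heavy hitters~\cite{cm}.

The closest precursor of our lower bound is due to Bansal and Kuszmaul~\cite{bk}. They showed that reinsertions defeat two-choice load balancing for strategies that ignore the identities of the balls. From their marble-splitting game we take the idea of repeatedly splitting similar groups of items to amplify a small bias. A dereference table sees identities and can cancel any one bias, so we amplify in many dimensions at once.

\section{Preliminaries}

\paragraph{The model.}
We use the definitions of~\cite{tiny}. A dereference table has $n$ slots. For an absent key $x$, $\textsc{Allocate}(x)$ reserves a slot and returns a bit string $p$. The slot is $\textsc{Dereference}(x,p)$, which depends only on $x$, $p$, the table's parameters and its random bits. The key is \defn{present} until $\textsc{Free}(x,p)$ is called, and present keys hold distinct slots. \defn{Load factor} $1-\delta$ means that up to $(1-\delta)n$ keys may be present.

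The operation sequence is fixed in advance. An allocation may fail; its key then holds no slot, and the matching free does nothing. We still count the key as present until that free. ``With high probability'' (w.h.p.) means with probability $1-1/\poly(n)$. Hash functions are fully random and take constant time to evaluate.

\paragraph{Conventions.}
A table has \defn{$D$ choices} if its pointers take at most $D$ values, so that they fit in $\lceil\log D\rceil$ bits. Logarithms are binary. Throughout, $n$ is large and $(\log n)/n\le\delta\le\delta_0$, where $\delta_0$ is a sufficiently small constant. In the upper bounds, a larger $\delta$ can simply be replaced by $\delta_0$.

\paragraph{Results that we use.}
We need three facts from~\cite{tiny}.
\begin{itemize}
\item[(F1)] There is a table with load factor $\Omega(1/\log\log n)$ and $O(\log\log n)$ choices (Lemma~2 there, and its proof).
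\item[(F2)] There is a table with load factor $\Omega(1)$ whose pointer size is at least $i$ with probability at most $2^{-2^{\Omega(i)}}$ (Proposition~1 there).
\item[(F3)] Over a large enough polynomial universe, a table with load factor $\Omega(1)$ that succeeds w.h.p.\ needs $\Omega(\log\log n)$ choices (proof of Theorem~4 there).
\end{itemize}
The tables in (F1) and (F2) use $O(n)$ bits of metadata, and each operation succeeds in constant time w.h.p. We also use that Chernoff bounds, and the moment-generating-function estimates behind them, hold for sampling without replacement~\cite{hoeffding} and for negatively associated variables~\cite{dr}.

\section{Upper Bounds for Fixed-Size and Variable-Size Pointers}\label{sec:upper}

\begin{thm}\label{thm:upper}
There are dereference tables with load factor $1-\delta$ and $O(n)$ bits of metadata, succeeding on each allocation w.h.p., that have
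\begin{itemize}
\item[(i)] fixed-size pointers of $\log(\delta^{-1}\log\delta^{-1}+\log\log n)+O(1)$ bits, or
\item[(ii)] variable-size pointers of $\log\delta^{-1}+\log\log\delta^{-1}+O(1)$ expected bits.
\end{itemize}
If $\delta\ge(\log n)^{-1/3}$, their operations take constant time w.h.p.
\end{thm}

We hash each key to a bucket and to a short \defn{name}. Inside a bucket, we use a rule that works for \emph{every} sequence of names, so that reallocations cannot hurt it.

An \defn{allocator} has $b$ slots, a set $[U]$ of names, and a capacity. It behaves like a dereference table whose keys are names, except that a name may be requested while an earlier allocation with that name is still live. It may reject a request only if it is at capacity or if such an allocation exists.

\paragraph{The first ingredient: a deterministic allocator.}
Each name $x$ has a set $\Gamma(x)$ of candidate slots. Write $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$.

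\begin{lem}\label{lem:graph}
Let $U\ge b\ge 4k\ge 4$, let $A=eU/k$, and let each $\Gamma(x)$ consist of $D=\lceil 4(b/k)\ln A\rceil$ independent random slots. With probability at least $1-2A^{-2}$,
\begin{itemize}
\item[(a)] $|\Gamma(X)|\ge|X|$ whenever $|X|\le 2k$, and
\item[(b)] $|\Gamma(X)|>b-k$ whenever $|X|\ge k$.
\end{itemize}
\end{lem}
\begin{proof}
If (b) fails, some $k$ names all miss some $k$ slots. This has probability at most $A^{2k}e^{-Dk^2/b}\le A^{-2}$. Property (a) fails with probability at most
$\sum_{j=1}^{2k}\bigl[(eU/j)^2(j/b)^D\bigr]^j$.
The bracket increases with $j$, so it is at most $A^22^{-D}\le A^{-9}$. The sum is therefore at most $A^{-2}$.
\end{proof}

\begin{lem}\label{lem:alloc}
If $\Gamma$ satisfies (a) and (b), there is a deterministic allocator of capacity $b-3k$ that places each name $x$ in $\Gamma(x)$. Its state consists of a $b$-bit bitmap and fewer than $k$ names.
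\end{lem}
\begin{proof}
The state is the set $F$ of free slots, which always has size at least $3k$, and a set $Z$ of names, each of which has a live allocation. The function $\sur(X)=|\Gamma(X)\cap F|-|X|$ is submodular. We maintain the invariant
\begin{equation}\label{eq:inv}
\sur(X)\ge0\qquad\text{for all }X\subseteq[U]\setminus Z\text{ with }|X|\le 2k.
\end{equation}
Initially $Z=\emptyset$, and the invariant is (a).

Call a set $X$ as in \eqref{eq:inv} \defn{tight} if $\sur(X)=0$. By (b), any $k$ names have more than $2k$ free candidates, so a tight set has fewer than $k$ elements. Hence \eqref{eq:inv} applies to the union and intersection of two tight sets, and submodularity shows that the union is tight. Thus there is a tight set $X^*$ that contains all the others.

A request for $x$ is rejected if $x\in Z$ or the allocator is at capacity. Otherwise, add $x$ to $Z$ and compute $X^*$ for the new $Z$. The old invariant gives $\sur(X^*\cup\{x\})\ge0$, so $x$ has a free candidate outside $\Gamma(X^*)$. Allocate that slot. Every surplus drops by at most one, and the surplus of a tight set does not drop. So \eqref{eq:inv} is preserved.

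When $x$ frees a slot $v$, add $v$ to $F$ and remove $x$ from $Z$ if it is there. Since $v\in\Gamma(x)$ was not free before, the new surplus of any set $X\ni x$ is at least the old surplus of $X\setminus\{x\}$. Again \eqref{eq:inv} is preserved.

After each operation, remove names from $Z$ one at a time for as long as this is possible without violating \eqref{eq:inv}. For each remaining $z\in Z$, there is a set $X$ as in \eqref{eq:inv} with $\sur(X\cup\{z\})<0$. This forces $X$ to be tight and $\Gamma(z)\cap F\subseteq\Gamma(X)$. Consequently $|\Gamma(Z)\cap F|\le|\Gamma(X^*)\cap F|<k$, and (b) gives $|Z|<k$.
\end{proof}

\paragraph{The second ingredient: from keys to names.}
The number of choices above grows with $\log U$. The next lemma lets us take $U=\poly(\delta^{-1})$.

\begin{lem}\label{lem:reduce}
Let $\delta\ge n^{-1/20}$, let $C\delta^{-2}\log\delta^{-1}\le b\le\delta^{-3}$ for a large constant $C$, and let $U\ge b\delta^{-5}$. Suppose there is an allocator with $b$ slots, $U$ names, capacity at least $\lfloor(1-\delta/4)b\rfloor$, $D$ choices, and $O(b)$ bits of state. Then there is a dereference table with load factor $1-\delta$ and pointers of $\log D+O(1)$ expected bits. If $\delta\le(\log\log n)^{-1/2}$, there is also one with $D+O(\log\log n)$ choices.

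Both tables use $O(n)$ bits of metadata. W.h.p., each operation succeeds and costs at most one allocator operation plus constant time.
\end{lem}
\begin{proof}
Form $\lfloor(1-\delta/4)n/b\rfloor$ buckets of $b$ slots, each run by an allocator. The buckets contain at least $(1-\delta/2)n$ slots. The other slots, at least $\delta n/4$ of them, form a secondary table, given by (F2) or (F1) respectively. Hash each key to a bucket and, independently, to a name. A key that its bucket rejects is forwarded to the secondary table, unless this would make more than $4\delta^5n$ forwarded keys present, in which case it fails.

The secondary table has load factor at most $16\delta^4$, and its operation sequence is independent of its own random bits. So its guarantees apply. It remains to show that, at any fixed time, at most $4\delta^5n$ present keys were rejected, w.h.p.

Call an allocation \defn{unlucky} if, when it is made, more than $(1-\delta/4)b$ present keys hash to its bucket (counting its own), or another present key has the same bucket and name. Every rejected allocation is unlucky. The expected number of other present keys that hash to the bucket is at most $(1-\delta/2)b$. So an allocation is unlucky with probability at most $e^{-\Omega(\delta^2b)}+b/U\le2\delta^5$.

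Let $V_\beta$ count the currently present keys that hash to bucket $\beta$ and whose latest allocation was unlucky. The indicators of the events ``key $y$ has bucket $\beta$ and name $z$'' are negatively associated, and the $V_\beta$ are nondecreasing functions of disjoint sets of these indicators. Hence the variables $\min(V_\beta,n^{1/4})$ are negatively associated~\cite{dr}. Their sum has mean at most $2\delta^5n$, and $\delta^5n\ge n^{3/4}$. So the sum exceeds $4\delta^5n$ with probability $e^{-\Omega(\sqrt n)}$. Finally, since $b\le n^{3/20}$, w.h.p.\ no bucket has $n^{1/4}$ present keys, and the truncation changes nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (i), we may lower $\delta$ to at most $(\log\log n)^{-1/2}$, since this changes the claimed bound by $O(1)$ bits.

Suppose that $\delta\ge n^{-1/20}$. Take $b=\lceil C\delta^{-2}\log\delta^{-1}\rceil$, $U=\lceil b\delta^{-5}\rceil$ and $k=\lfloor\delta b/12\rfloor$. Lemmas~\ref{lem:graph} and~\ref{lem:alloc} give an allocator with $O(\delta^{-1}\log\delta^{-1})$ choices and $b+O(k\log U)=O(b)$ bits of state. All buckets share one valid $\Gamma$, which takes $o(n)$ bits to store. Now apply Lemma~\ref{lem:reduce}. If $\delta\ge(\log n)^{-1/3}$, then a bucket's state and a request together occupy $o(\log n)$ bits. In this case every transition can be read from a precomputed table of size $n^{o(1)}$.

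If $\delta<n^{-1/20}$, use a single allocator with $b=n$, $k=\lfloor\delta n/3\rfloor$ and $U=n^c$ for a large constant $c$. The names and $\Gamma$ are given by hash functions. Then $\Gamma$ is valid w.h.p., and each allocation avoids a name collision w.h.p. Since $\log U=O(\log\delta^{-1})$, the bounds on choices and state are as before.
\end{proof}

\section{Upper Bounds in Constant Amortized Time}\label{sec:fast}

\begin{thm}\label{thm:fast}
Let $\delta\ge n^{-1/25}$. There are dereference tables with load factor $1-\delta$ and $O(n)$ bits of metadata, succeeding on each allocation w.h.p., that have
\begin{itemize}
\item[(i)] fixed-size pointers of $\log(\delta^{-1}\log^{11}\delta^{-1}+\log\log n)+O(1)$ bits, or
\item[(ii)] variable-size pointers of $\log\delta^{-1}+11\log\log\delta^{-1}+O(1)$ expected bits.
\end{itemize}
Dereferences take constant time. Allocations and frees take constant amortized expected time.
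\end{thm}

The metadata includes $o(n)$ bits of fixed lookup tables, whose existence we prove by the probabilistic method.

We build a faster allocator for Lemma~\ref{lem:reduce}. It keeps free slots in stock in a small number of bins, and each name can draw from a few of the bins. We cannot keep every bin stocked. However, we can quickly list the names that depend on unstocked bins, and give them slots in advance.

Round $\delta$ down to a power of two. Set $b=\delta^{-3}$, $U=b^3$, $\ell=\log U$ and $r=32\ell$. The number $M$ of bins is the largest power of two that is at most $\delta b/(28\ell^8)$. Let $W$ be the power of two in $[\ell^2M,2\ell^2M)$, and put $k=\ell^5M$ and $R=3\ell^8$. Note that $rW\le k$.

\paragraph{Connecting slots and names to bins.}
Fix maps $h_1,\dots,h_r:[b]\to[M]$, each sending exactly $b/M$ slots to every bin. The \defn{list} of bin $\beta$ is the concatenation of the sets $h_i^{-1}(\beta)$.

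Take a forest of $W$ complete binary trees with $U$ leaves in total. It has at most $\ell$ levels. Label every node with a bin, and fix bijections $\pi_1,\dots,\pi_r$ from names to leaves. The \defn{$i$-th path} of a name $x$ runs from a root to $\pi_i(x)$. A path \defn{meets} a set of bins if one of its labels is in the set.

A pointer for $x$ specifies one of its paths, a node on that path, and a position in the list of that node's bin. So a dereference takes $O(1)$ table lookups, and the number of choices is at most
\[
r\cdot\ell\cdot rb/M=O(\delta^{-1}\log^{11}\delta^{-1}).
\]

For a set $T$ of bins, a node is \defn{$T$-dry} if it and all its ancestors have labels in $T$. A name is \defn{$T$-endangered} if at least one of its $r$ leaves is $T$-dry.

\begin{lem}\label{lem:tables}
The maps, labels and bijections can be chosen so that the following hold for every set $T$ of bins.
\begin{itemize}
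\item[(a)] If $|T|\le M/4$, each level has at most $W$ nodes that are $T$-dry.
\item[(b)] At most a $2\ell|T|/M$ fraction of the root-to-leaf paths meet $T$.
\item[(c)] If $|T|\le M/(4\ell)$, at most $|T|$ names have all $r$ of their paths meeting $T$.
\item[(d)] If $|T|\ge M/4$, all but at most $M$ slots $v$ have $h_i(v)\in T$ for at least $r/8$ indices $i$.
\end{itemize}
\end{lem}
\begin{proof}
Choose everything independently and uniformly. We show that each property fails with probability $o(1)$ as $\ell\to\infty$.

(a) The top level has $W$ nodes. If a level has at most $W$ dry nodes, they have at most $2W$ children, each of which is dry independently with probability at most $1/4$. More than $W$ of them are dry with probability at most $e^{-W/6}$. Take a union bound over the $\ell2^M$ choices of level and $T$.

(b) A given bin labels more than a $2/M$ fraction of a given level with probability at most $e^{-\ell^2/3}$. There are at most $\ell2^\ell$ such pairs.

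(c) Fix labels that satisfy (b), and let $|T|=t\ge1$. At most half of the paths meet $T$. So $t$ given names have all their paths meeting $T$ with probability at most $2^{-rt}$. The union bound is $\sum_{t\ge1}(MU2^{-r})^t=o(1)$.

(d) For $M$ given slots $v$, the number of pairs $(v,i)$ with $h_i(v)\in T$ has mean at least $rM/4$. It is below $rM/8$ with probability at most $e^{-rM/32}=e^{-\ell M}$. There are at most $(2b)^M$ choices of $T$ and the slots.
\end{proof}

\paragraph{The allocator.}
The capacity is $\lfloor(1-\delta/4)b\rfloor$. Each bin keeps a \defn{stock} of up to $2R$ free slots from its list, and is \defn{full} if it has exactly $2R$. Some names \defn{own} one slot each, which is either free or occupied under that name. Stocks and owned slots are all disjoint. Every other free slot is \defn{spare}.

Time is divided into \defn{epochs} of $k$ allocation requests, counting rejected ones. Each epoch has a set $T$ of at most $M/4$ bins, and we maintain the invariant that \emph{every $T$-endangered name owns a slot}. Initially we fill all the stocks using $h_1$ and set $T=\emptyset$.

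The \defn{load} of a bin is the number of slots taken from its stock in the current epoch. If $x$ is not $T$-endangered, let $\beta_i(x)$ be the first label outside $T$ on its $i$-th path. Such a name \defn{draws} a slot as follows. If $\beta_1(x)$ has load below $2\ell^8$, it takes a slot from that bin. Otherwise it makes a \defn{slow} draw, taking a slot from the least loaded of $\beta_1(x),\dots,\beta_r(x)$. In both cases, $x$ becomes the owner of the slot.

To serve a request for $x$ when below capacity, let $x$ draw a slot if it does not own one. Then allocate the slot that it owns, or reject if that slot is occupied. A freed slot stays with its owner if it has one, and otherwise becomes spare. Each epoch closes with three steps.
\begin{enumerate}
\item Keep an array of $2M$ spare slots, replacing them as they are used. While more than $M/4$ bins are not full, pick a random slot $v$ of the array and a random $i\in[r]$, and move $v$ to the stock of $h_i(v)$ if that bin is not full. Let $T'$ be the final set of bins that are not full.
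\item List the $T'$-endangered names by searching down from the roots through the $T'$-dry nodes. Each of these names that owns no slot draws one, still using the old set $T$ and the current loads.
\item Cancel the ownerships of all other names, and make their slots spare if they are free. Reset the loads and replace $T$ by $T'$.
\end{enumerate}
By the invariant, a name that owns no slot is not $T$-endangered, so every draw is defined. Step~2 establishes the invariant for the next epoch.

\paragraph{Slots never run out.}
By Lemma~\ref{lem:tables}(a), Step~2 lists at most $rW\le k$ names. So an epoch has at most $2k$ draws, all by distinct names, and there are never more than $3k$ owners. The number of spare slots is therefore at least $\delta b/4-2RM-3k\ge2M$, as Step~1 requires.

Let $B_j$ be the set of bins whose load reaches $j$ during an epoch. For $j\ge2\ell^8$ we have $|B_j|\le2k/(2\ell^8)=M/\ell^3$. Each bin of $B_{j+2}$ serves two draws while its load is at least $j$. Both draws are slow, so both names have all $r$ paths meeting $B_j$. Lemma~\ref{lem:tables}(c) now gives $|B_{j+2}|\le|B_j|/2$. Hence all loads stay below $2\ell^8+2\ell\le R$.

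A bin outside $T$ held $2R$ slots when $T$ was computed. It loses fewer than $R$ of them in the rest of that epoch, and fewer than $R$ in the current one. So no draw meets an empty stock, and the allocator is correct on every sequence.

\paragraph{Space and time.}
The stocks, the loads, and a chained hash table of owners take $O((RM+k)\ell)=O(b)$ bits. Bitmaps mark the occupied, owned and spare slots. We cut the last bitmap into chunks of $\log b$ bits and keep a stack of the nonempty chunks, so that a spare slot can be added or extracted in constant time. The fixed tables are shared by all buckets. Together with their inverses, they take $O(rU\ell)=o(n)$ bits.

By Lemma~\ref{lem:tables}(d), each trial in Step~1 succeeds with probability at least $1/16$. Each success can be charged to an earlier draw. Any draw takes $O(r\ell)$ time, so Step~2 takes $O(\ell W+rW\cdot r\ell)=O(k)$ time. Step~3 also takes $O(k)$ time.

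It remains to bound the cost of the draws made by requests. In Lemma~\ref{lem:reduce}, condition on the assignment of keys to buckets. The keys requested in a given epoch then form a fixed set of size at most $k$. Their first paths are independent and uniform, and each key draws at most once.

Fix any $T$ with $|T|\le M/4$. By Lemma~\ref{lem:tables}(a), a uniform path has more than $j$ dry nodes with probability at most $2^{-j}$. So computing $\beta_1$ for all the keys takes $O(k)$ time, except with probability $2^{-k}$. Next, fix any set $B$ of at most $M/\ell^3$ bins. By Lemma~\ref{lem:tables}(b), at most $4k/\ell^2$ of the first paths meet $B$, except with probability $e^{-\Omega(k/\ell^2)}$. A union bound over the $2^M$ sets shows that both statements hold for all $T$ and $B$ with probability $1-e^{-\Omega(\ell^3)}$. Taking $B=B_{2\ell^8}$, the slow draws then cost $O(k)$ in total. In the remaining event the draws cost $O(k\ell^2)$, which is negligible in expectation.

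The same estimates apply to an unfinished epoch, whose $O(k)$ cost we charge to the creation of the bucket. Lemma~\ref{lem:reduce} now yields Theorem~\ref{thm:fast}, where for (i) we first lower $\delta$ to at most $(\log\log n)^{-1/2}$. \qed

\section{Lower Bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
Consider a dereference table with load factor $1-\delta$, over a universe of at least $2n$ keys, in which each allocation fails with probability at most $\delta$. There is a fixed sequence of $\poly(n)$ operations in which some allocation returns a pointer of expected size at least
\[
\log\delta^{-1}+\tfrac12\log\log\delta^{-1}-O(\log\log\log\delta^{-1}).
\]
This holds with no limit on time or metadata, and with failed allocations counted as size $0$.
\end{thm}

The bound applies in particular to fixed-size pointers. Together with (F3) and Theorem~\ref{thm:upper}, it shows that over a large polynomial universe their optimal size is
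\[
\max\bigl\{\log\log\log n,\ \log\delta^{-1}+\Theta(\log\log\delta^{-1})\bigr\}\pm O(1).
\]

Here is the idea of the proof. We allocate the same batch of keys again and again. If its pointers are short, each part of the batch occupies slots that are biased towards that part's candidates. By freeing one part at a time and refilling the table, we pass these biases on to other keys. The table has too few free slots to absorb them. If the keys that made room for the batch all had nearly the same bias, then the variance of the biases grows, and this cannot continue forever.

Every decision of the adversary will depend only on expectations over the table's randomness. So the sequence that it builds is a fixed one.

\paragraph{Setup.}
Restrict to $2n$ keys, and apply a uniformly random permutation to them before they reach the table. It suffices to prove the theorem for this permuted table, since we can fix the best permutation at the end. Let
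\[
\lambda=\log\delta^{-1},\qquad \eps=\frac1{\log\lambda},\qquad N=\lfloor\eps^3\lambda\rfloor,\qquad f=3\delta n,\qquad u=\Bigl\lceil\frac{f}{\eps^2\sqrt N}\Bigr\rceil,\qquad g=Nu.
\]
Recall that $\lambda$ is large. Since $f\ge\log n\ge\lambda$, the rounding at most doubles $u$. Hence $16f\le g\le\lambda\delta n$. Put
\[
D=\eps^2n/u=\Theta\bigl(\eps^4\sqrt N\,\delta^{-1}\bigr),\qquad D_0=\delta^{-1}\lambda^{-10}.
\]
Our goal is an expected size of $\log D-O(1)$.

Order all bit strings by length, so that the string of \defn{rank} $p$ has $\lfloor\log p\rfloor$ bits. Let $\Gamma(x)$ and $\Gamma_0(x)$ be the sets of slots that $x$ reaches with ranks at most $D$ and at most $D_0$, respectively. A \defn{batch} is a set $X$ of $g$ keys, divided into groups $X_1,\dots,X_N$ of size $u$. We seek a moment at which a batch has just been allocated and
\begin{align}
\E\,|\{x\in X:\slot(x)\in\Gamma(x)\}|&\le\eps g,\label{eq:A}\\
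\E\,|\{x\in X:\slot(x)\in\Gamma_0(x)\}|&\le4g/\lambda.\label{eq:B}
\end{align}
This suffices, because the expected pointer size, averaged over the batch, is then at least
\[
\log D-1-\eps\log(D/D_0)-(4/\lambda+\delta)\log D=\log D-O(1).
\]

Call the table \defn{saturated} when $\lfloor(1-\delta)n\rfloor$ keys are present. Even allowing for failed allocations, a saturated table has at most $f$ free slots in expectation.

\subsection{Amplifying a Bias}

We need a short list of ways to split a batch, such that the table cannot defend against all of them. The list comes from a weak form of Kashin's theorem~\cite{kashin}, which we prove for completeness. Let $c=1/32$.

\begin{lem}\label{lem:signs}
There are $L=O(N\log N)$ vectors $\sigma^1,\dots,\sigma^L\in\{\pm1\}^N$ such that, for every $\xi\in\{0,1\}^N$, some $\phi\in[-1,1]^L$ satisfies
\begin{equation}\label{eq:rep}
\frac1L\sum_{j=1}^L\phi_j\sigma^j=\frac{c}{\sqrt N}\,\xi.
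\end{equation}
\end{lem}
\begin{proof}
Choose the vectors at random, and let $\psi(z)=\frac1L\sum_j|\langle\sigma^j,z\rangle|$. For a unit vector $z$, the variable $\langle\sigma^j,z\rangle$ has second moment $1$ and fourth moment at most $3$. By the Paley--Zygmund inequality, its absolute value is at least $1/2$ with probability at least $3/16$. So $\psi(z)\ge1/16$ except with probability $e^{-\Omega(L)}$.

The function $\psi$ is $\sqrt N$-Lipschitz, and the unit sphere has a $(c/\sqrt N)$-net of size $N^{O(N)}$. Hence some choice of the vectors has $\psi\ge c$ on the whole sphere. Now $\psi$ is the support function of the convex set $\{\frac1L\sum_j\phi_j\sigma^j:\phi\in[-1,1]^L\}$, so this set contains the ball of radius $c$.
\end{proof}

Note that $L=O(\eps^2\lambda)$, so $L\le\lambda$. Fix a batch $X$. For a slot $v$, let $\xi_i(v)$ indicate whether $v\in\Gamma(x)$ for some $x\in X_i$. Let $\phi(v)$ be the vector that Lemma~\ref{lem:signs} assigns to $\xi(v)$. These vectors are random, but they do not change over time. Define the \defn{profile} of a present key $y$ to be the deterministic vector
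\[
a(y)=\E\,\phi(\slot(y))\in[-1,1]^L.
\]
Call $y$ \defn{light} if $\E\,\|\xi(\slot(y))\|_1\le\eps N/2$. In both expectations, a failed allocation contributes zero.

The profiles of the present keys sum to $\E\sum_v\phi(v)$, minus the contribution of the free slots. This gives a conservation law. Suppose that we pass from one saturated state to another by replacing a set $A$ of keys with a set $A'$, leaving all other present keys untouched. Writing $a'$ for the new profiles, we have
\begin{equation}\label{eq:cons}
\Bigl\|\sum_{y\in A'}a'(y)-\sum_{y\in A}a(y)\Bigr\|_\infty\le2f.
\end{equation}

\paragraph{Rounds and phases.}
Let the table be saturated, with $X$ absent. A \defn{round} on a set $Y$ of $g$ present keys has three steps.
\begin{enumerate}
\item Free $Y$ and allocate $X$. We call the resulting moment the \defn{checkpoint}.
\item Choose $j\in[L]$, and let $X^+$ be the union of the groups $X_i$ with $\sigma^j_i=1$. Free $X^+$ and allocate a set $Y^+\subseteq Y$ of the same size.
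\item Free $X^-=X\setminus X^+$ and allocate $Y^-=Y\setminus Y^+$.
\end{enumerate}
Let $t=\lceil\lambda^2\rceil$. A \defn{phase} selects $tg$ light keys whose profiles lie in a common cube of side $1/(2\lambda)$. It divides them into $t$ sets of size $g$ and performs one round on each set.

We can cover $[-1,1]^L$ by $\lceil4\lambda\rceil^L=2^{O(\eps\lambda)}\le\delta^{-1/2}$ such cubes, and $tg\le2\lambda^3\delta n$. So by the pigeonhole principle, \emph{any $n/\lambda^4$ light keys include a valid selection for a phase}.

\begin{lem}\label{lem:phase}
The indices $j$ can be chosen so that, if \eqref{eq:A} fails at every checkpoint of a phase, then the phase increases the sum of $\|a(y)\|_2^2$ over its selected keys by at least $1$.
\end{lem}
\begin{proof}
Let $\bar a$ be the initial profile of one of the selected keys. Consider a checkpoint at which \eqref{eq:A} fails. Using \eqref{eq:rep}, and the fact that $\bar a$ is the profile of a light key,
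\[
\frac1L\sum_{j=1}^L\sum_{i=1}^N\sigma^j_i\sum_{x\in X_i}\bigl(a_j(x)-\bar a_j\bigr)
\ \ge\ \frac{c}{\sqrt N}\Bigl(\sum_{i=1}^N\sum_{x\in X_i}\E\,\xi_i(\slot(x))-\frac{u\eps N}2\Bigr)
\ \ge\ \frac{c\eps g}{2\sqrt N}.
\]
So we can choose $j$ with
\[
\sum_{x\in X^+}(a_j(x)-\bar a_j)-\sum_{x\in X^-}(a_j(x)-\bar a_j)\ge\frac{c\eps g}{2\sqrt N}.
\]
By \eqref{eq:cons}, replacing $X^+$ by $Y^+$ and then $X^-$ by $Y^-$ changes the left side by at most $4f\le4\eps^2g/\sqrt N$. The new profiles $a'$ therefore satisfy $\sum_{y\in Y}|a'_j(y)-\bar a_j|\ge c\eps g/(4\sqrt N)$. By Cauchy--Schwarz,
\[
\sum_{y\in Y}\|a'(y)-\bar a\|_2^2\ \ge\ \frac{c^2\eps^2g}{16N}\ \ge\ \frac g\lambda.
\]
Now sum over all $tg$ selected keys, and apply \eqref{eq:cons} once to the phase as a whole:
\begin{align*}
\sum_y\bigl(\|a'(y)\|_2^2-\|a(y)\|_2^2\bigr)
&=\sum_y\|a'(y)-\bar a\|_2^2-\sum_y\|a(y)-\bar a\|_2^2+2\Bigl\langle\bar a,\sum_y\bigl(a'(y)-a(y)\bigr)\Bigr\rangle\\
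&\ge\frac{tg}\lambda-\frac{tgL}{4\lambda^2}-4Lf\ \ge\ \frac{tg}{2\lambda}\ \ge\ 1.\qedhere
\end{align*}
\end{proof}

\subsection{Ruling Out Very Short Pointers}

The sum of the squared norms of the profiles is at most $Ln$. So Lemma~\ref{lem:phase} forces \eqref{eq:A} at some checkpoint, provided that light keys remain plentiful. For variable-size pointers we also need \eqref{eq:B}, because a table could offset many long pointers with a few very short ones. To prevent this, we alternate between many batches. If a batch takes too many slots that are useful to all of them, we never free it.

\paragraph{Parallel games.}
Saturate the table, and let $J=\lceil\lambda^3\rceil$. Each \defn{game} $q\in[J]$ has an absent batch $X^q$ and a set $Y^q$ of present keys, initially of size $\lfloor n/(2J)\rfloor$. All these sets are disjoint. Profiles and lightness for keys in $Y^q$ are defined with respect to $X^q$.

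Let $\rho(v)$ and $\rho_0(v)$ be the fractions of all $2n$ keys $x$ that have $v\in\Gamma(x)$ and $v\in\Gamma_0(x)$, respectively. They do not depend on the random permutation. We have $\sum_v\rho(v)\le D$ and $\sum_v\rho_0(v)\le D_0$. Define
\[
G^q=\bigcup_{x\in X^q}\Gamma_0(x),\qquad P=\{v:\rho_0(v)>1/(gJ)\}.
\]
Then $|G^q|\le gD_0\le n\lambda^{-9}$ and $|P|\le gJD_0\le2n\lambda^{-6}$.

\begin{lem}\label{lem:choose}
Suppose that the table is saturated, and that $|Y^q|\ge n/(4J)$ for all $q$. Then some game $q$ has both of the following properties.
\begin{itemize}
\item[(a)] The expected number of free slots in $G^q\setminus P$ is at most $g/\lambda$.
\item[(b)] At least $n/\lambda^4$ keys $y\in Y^q$ are light and have $\Pr[\slot(y)\in G^q]\le\lambda^{-3}$.
\end{itemize}
\end{lem}
\begin{proof}
A hypergeometric variable $H$ with mean at most $\mu$ has $\E e^H\le e^{2\mu}$. Writing $w_+=\max(w,0)\le e^w$, we get
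\begin{equation}\label{eq:tail}
\E\,(H-2\mu-z)_+\le e^{-z}\qquad\text{for all }z.
\end{equation}

Let $H_v$ count the keys $x\in\bigcup_qX^q$ with $v\in\Gamma_0(x)$. Given the table's own random bits, the permutation makes $H_v$ hypergeometric, with mean at most $1$ if $v\notin P$. The number of free slots in $G^q\setminus P$, summed over $q$, is at most
\[
(2+\lambda)\cdot|\{\text{free slots}\}|+\sum_{v\notin P}(H_v-2-\lambda)_+ .
\]
By \eqref{eq:tail}, this has expectation at most $(2+\lambda)f+ne^{-\lambda}\le2\lambda f$. So at most $2\lambda^2<J/3$ games violate (a).

Next, let $H^q_v$ count the keys $x\in X^q$ with $v\in\Gamma(x)$. This is an upper bound on $\|\xi(v)\|_1$ in game $q$, and it is conditionally hypergeometric with mean $g\rho(v)$. Distinct keys hold distinct slots, so \eqref{eq:tail} with $z=\eps^2N$ gives
\[
\sum_q\sum_{y\in Y^q}\E\,H^q_{\slot(y)}\ \le\ 2gD+\eps^2Nn+Jne^{-\eps^2N}\ \le\ 4\eps^2Nn.
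\]
Thus at most $8\eps n$ keys of $\bigcup_qY^q$ are not light. Fewer than $J/3$ games have more than $n/(8J)$ such keys.

Take a game that is in neither exceptional set. At most $\lambda^3\cdot n\lambda^{-9}\le n/(16J)$ of its keys have $\Pr[\slot(y)\in G^q]>\lambda^{-3}$. This leaves at least $n/(16J)\ge n/\lambda^4$ keys for (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Repeatedly choose a game $q$ by Lemma~\ref{lem:choose}, and run a phase with batch $X^q$ on keys supplied by part (b). At a checkpoint of this phase, each slot held by $X^q$ was either free when the phase began or was then held by one of the $tg$ selected keys. Hence
\begin{equation}\label{eq:G}
\E\,|\{x\in X^q:\slot(x)\in G^q\setminus P\}|\le g/\lambda+tg\lambda^{-3}\le3g/\lambda.
\end{equation}
At each checkpoint, apply the first of the following rules that fits.
\begin{enumerate}
\item If $X^q$ holds more than $g/\lambda$ slots of $P$ in expectation, \defn{freeze} it: its keys stay present forever. The $g$ keys just freed leave $Y^q$ and become the new batch of game $q$. The phase is abandoned.
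\item If \eqref{eq:A} holds, stop. Since the first rule did not apply, \eqref{eq:G} gives \eqref{eq:B} as well.
\item Otherwise, continue the round as in Lemma~\ref{lem:phase}.
\end{enumerate}

Frozen keys hold distinct slots, and $|P|\le2n\lambda^{-6}$. So at most $2n\lambda^{-5}$ keys are ever frozen. In particular, every $Y^q$ keeps at least $n/(4J)$ keys, and Lemma~\ref{lem:choose} always applies.

While game $q$ keeps the same batch, each of its completed phases raises $\sum_{y\in Y^q}\|a(y)\|_2^2$ by at least $1$. Phases of other games do not change this sum, which lies in $[0,Ln]$. There are at most $J+n$ batches in all. So the process stops after $\poly(n)$ operations, at a checkpoint that satisfies \eqref{eq:A} and \eqref{eq:B}.
\end{proof}

\subsection{Deterministic Tables}

For tables that never fail, Lemma~\ref{lem:alloc} is optimal. The counting step below is the standard one for dispersers~\cite{rt}.

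\begin{thm}\label{thm:det}
Let the universe have $U\ge2n$ keys, and place no limit on metadata. The least number of choices of a deterministic dereference table with load factor $1-\delta$ that never fails is
\[
\Theta\Bigl(\min\Bigl\{n,\ \delta^{-1}\log\frac U{\delta n}\Bigr\}\Bigr).
\]
\end{thm}
\begin{proof}
For the upper bound, use either ordinary pointers or Lemmas~\ref{lem:graph} and~\ref{lem:alloc}, with $b=n$, $k=\lfloor\delta n/3\rfloor$, and the keys as names.

For the lower bound, suppose there are $D\le n/2$ choices. Saturate the table. This leaves $d=\lceil\delta n\rceil$ free slots and at least $U/2$ absent keys. A random set $T$ of $2d+1\le5\delta n$ slots avoids all the candidates of a given key with probability at least $(1-10\delta)^D\ge e^{-20\delta D}$. So some $T$ is avoided by at least $(U/2)e^{-20\delta D}$ absent keys.

At least $d+1$ slots of $T$ are occupied. If $d+1$ absent keys avoided $T$, we could free $d+1$ slots of $T$ and allocate those keys, although at most $d$ slots outside $T$ are free. Hence $(U/2)e^{-20\delta D}\le d\le2\delta n$, which gives the bound.
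\end{proof}

\section{Dynamic Balls and Bins}\label{sec:balls}

Consider $n$ bins of capacity one, with at most $(1-\delta)n$ balls present at a time. An oblivious adversary inserts, deletes and reinserts balls, and a ball cannot move while it is present. Each ball has a probe sequence of bins that is fixed in advance. Its \defn{probe complexity} is the position of its bin in this sequence. As before, an insertion may fail with probability $1/\poly(n)$. An expected probe complexity of $\poly(\delta^{-1})$ was achieved in~\cite{tiny}.

\begin{cor}
The best bound on expected probe complexity that can be guaranteed for every insertion is at least $\delta^{-1}(\log\delta^{-1})^{1/2-o(1)}$ and at most $O(\delta^{-1}\log\delta^{-1})$.
\end{cor}
\begin{proof}
For the upper bound, use the table of Theorem~\ref{thm:upper}(ii). List a ball's $O(\delta^{-1}\log\delta^{-1})$ candidates in its bucket first, and then its secondary pointers in order of length. By (F2), the latter add $O(1)$ to the expectation. For the lower bound, view position $p$ in the probe sequence as the pointer of rank $p$. Then apply Theorem~\ref{thm:lower} and Jensen's inequality.
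\end{proof}

If balls are never reinserted, a new ball's probes are independent of the current state. Uniform probing then has expected probe complexity at most $\delta^{-1}$, which gives pointers of at most $\log\delta^{-1}$ expected bits. The corollary shows that neither uniform probing nor any other scheme keeps an $O(\delta^{-1})$ guarantee when balls can return.

\end{document}
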